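\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\bm{u}}\newcommand{\bv}{\bm{v}}\newcommand{\bw}{\bm{w}}
\newcommand{\bz}{\bm{z}}\newcommand{\by}{\bm{y}}\newcommand{\be}{\bm{e}}
\newcommand{\bff}{\bm{f}}\newcommand{\bg}{\bm{g}}\newcommand{\bh}{\bm{h}}
\newcommand{\bd}{\bm{d}}\newcommand{\bU}{\bm{U}}\newcommand{\bW}{\bm{W}}
\newcommand{\bZ}{\bm{Z}}\newcommand{\bF}{\bm{F}}\newcommand{\bT}{\bm{\Theta}}
\newcommand{\bp}{\bm{\varphi}}
\newcommand{\cV}{\mathcal{V}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\curl}{curl}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
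\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Sharp convergence threshold for SAV schemes]{On the Convergence and Non-convergence of SAV-based Numerical Schemes for the Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide whether the standard linear scalar auxiliary variable (SAV) time discretizations of the Navier--Stokes equations converge for all data of finite energy. These first- and second-order schemes treat the convection explicitly and are unconditionally energy stable. In two dimensions we prove that they converge for every $L^2$ initial velocity. In three dimensions we prove that they converge for data of regularity $H^{1/2}$, as long as the Fujita--Kato solution exists, and that this exponent is sharp. For every $s<1/2$ there is a dense set of initial velocities in $H^s$ for which no subsequence of the approximations converges to a weak solution. The auxiliary variable collapses after a fixed number of time steps, and the schemes without mean reversion converge strongly to the solution of the linear Stokes system. The same happens for smooth initial velocities and a dense set of supercritical forces.
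\end{abstract}

\section{Introduction}

A viscous incompressible fluid in a bounded container $\Omega\subset\R^d$, $d=2,3$, is described by its velocity $\bu$ and its pressure $p$. Given a viscosity $\nu>0$ and a body force $\bff$, they satisfy the Navier--Stokes equations
\begin{equation}\label{eq:NS}
\bu_t+(\bu\cdot\nabla)\bu-\nu\Delta\bu+\nabla p=\bff,\qquad \nabla\cdot\bu=0,\qquad \bu|_{\partial\Omega}=0,\qquad \bu|_{t=0}=\bu_0 .
\end{equation}
The convective term does no work, so the kinetic energy obeys a dissipation law. This law yields a global weak solution for all data of finite energy \cite{Leray,Hopf}, which is unique if $d=2$. If $d=3$ and $\bu_0$ has the scaling-critical regularity $H^{1/2}$, there is a unique, more regular solution for a short time \cite{FujitaKato}. We refer to \cite{ConstantinFoias,Temam} for this theory.

Numerical schemes with implicit or semi-implicit convection inherit the energy law. For them, stability and compactness give convergence to a weak solution, up to a subsequence, for all finite-energy data \cite[Chapter III]{Temam}. In two dimensions, error estimates for $L^2$ data are also available \cite{LiMaUeda,LiRaoZhangZhou}. The price is a nonlinear system, or a linear system with a new matrix, at every step. The scalar auxiliary variable (SAV) method avoids this cost. It was introduced for gradient flows in \cite{ShenXuYang} and adapted to \eqref{eq:NS} in \cite{LinYangDong,LiShen,LiShenLiu,HuangShen,Yang,HanWang}; see \cite{HuangShenWang} for recent developments. Its linear versions start from the extended system
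\begin{subequations}\label{eq:ext}
\begin{align}
&\bu_t+\frac{q}{\rho}\,(\bu\cdot\nabla)\bu-\nu\Delta\bu+\nabla p=\bff,\qquad \nabla\cdot\bu=0,\\
&q_t+\gamma q=\gamma_0+\frac1\rho\int_\Omega(\bu\cdot\nabla)\bu\cdot\bu\,dx,\qquad q(0)=1,\label{eq:extq}
\end{align}
\end{subequations}
where
\[
\gamma\ge0,\qquad \gamma_0\in\{0,\gamma\},\qquad \rho(t)=e^{-(\gamma-\gamma_0)t}.
\]
The integral in \eqref{eq:extq} vanishes, so $q=\rho$ and \eqref{eq:ext} reduces to \eqref{eq:NS}. The choice $\gamma=\gamma_0=0$ is the zero-energy-contribution formulation \cite{Yang}. The choice $\gamma=1/T$, $\gamma_0=0$ is due to Li, Shen and Liu \cite{LiShenLiu}, and $\gamma=\gamma_0>0$ is the mean-reverting formulation of Han and Wang \cite{HanWang}. If $q$ is discretized implicitly and $(\bu\cdot\nabla)\bu$ explicitly, the two nonlinear terms cancel in the energy balance. The resulting schemes are stable for every step size and need only constant-coefficient solves.

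The convergence results that we know for these schemes are error estimates around smooth solutions, which are local in time if $d=3$ \cite{LiShen,LiShenLiu,HuangShen,HanWang}. A loss of robustness at high Reynolds number has been observed numerically for a related scheme \cite{AlhomsiWuZheng}. For gradient flows, convergence of the SAV method was proved in \cite{ShenXu}. For the Q-tensor flow and the Beris--Edwards system, schemes with a pointwise auxiliary variable were shown in \cite{GWY,WeberYue} to converge to weak solutions, by first extracting a limit and then identifying the auxiliary variable in it. To our knowledge, it has remained open whether the SAV schemes for \eqref{eq:NS} converge to weak solutions for all finite-energy data. The difficulty lies in the identification. After discretization the integral in \eqref{eq:extq} is no longer zero, and the energy law bounds $q$ without keeping it close to $\rho$.

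We answer this question for the first- and second-order schemes, with any fixed viscosity and any of the parameters above. Every limit solves \eqref{eq:NS} with the convection multiplied by a bounded function $\xi(t)$ (Theorem~\ref{thm:compact}). For data of critical regularity, that is, $L^2$ if $d=2$ and $H^{1/2}$ if $d=3$, we have $\xi=1$ and strong convergence on the interval of existence (Theorem~\ref{thm:critical}). For $d=3$ and every $s<1/2$ there is a dense set of data in $H^s$ for which \emph{no} limit is a weak solution of \eqref{eq:NS}, even with $\bff=0$. If $\gamma_0=0$, the whole family then converges to the Stokes flow (Theorem~\ref{thm:fail}).

The reason is that a velocity of size $|x|^{-1-\varepsilon}$ is too large at the viscous length of one time step. Each explicit step squares its rescaled amplitude, a type of growth familiar from explicit schemes for stochastic differential equations \cite{HJK}. After finitely many steps the energy law can be kept only by switching the convection off. To exclude cancellations in this iteration, we use that there are no decaying steady Euler flows that are axisymmetric without swirl \cite{JiuXin}.

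Section~\ref{sec:pre} fixes the notation and collects some tools. In Section~\ref{sec:scheme} we define the schemes and derive their stability. Section~\ref{sec:conv} contains the convergence results, and Section~\ref{sec:fail} shows that they are sharp.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
Let $\Omega$ be a bounded domain with smooth boundary and fix $T>0$. We write $\norm{\cdot}$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2$, and use the brackets also for duality pairings. Let $C^\infty_{c,\sigma}(\Omega)$ be the smooth, compactly supported, divergence-free fields, and let $H$ and $V$ be their closures in $L^2$ and $H^1$. With the Stokes operator $A$ we set
\[
V^s=D(A^{s/2}),\qquad \norm{\bv}_s=\norm{A^{s/2}\bv},\qquad \cD^s=V^s\times L^2(0,T;V^{s-1}),
\]
where $V^{-s}$ is the dual of $V^s$. Thus $V^0=H$, $V^1=V$ and $\norm{\bv}_1=\norm{\nabla\bv}$, and $\cD^0$ is the space of finite-energy data $(\bu_0,\bff)$. We have $V^s\subset H^s(\Omega)$ for $0\le s\le1$, and $V^s=H\cap H^s(\Omega)$ for $0\le s<1/2$ \cite{FujitaMorimoto}. We use the interpolation inequality $\norm{\bv}_{(1-\theta)r+\theta s}\le\norm{\bv}_r^{1-\theta}\norm{\bv}_s^\theta$ without comment. The critical exponents are
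\[
s_d=\tfrac d2-1,\qquad \sigma_d=s_d+\tfrac12 .
\]
Constants $C$ may depend on $\Omega,T,\nu,\gamma$ and the data, but not on the time step. The symbols $O(\cdot)$ and $o(\cdot)$ refer to the limit of vanishing time step.

\subsection{Technical lemmas and definition of weak solutions}
For $\bv,\bw,\bp\in V$ let $\ip{B(\bv,\bw)}{\bp}=\int_\Omega(\bv\cdot\nabla)\bw\cdot\bp\,dx$ and $B(\bv)=B(\bv,\bv)$. Then
\[
\ip{B(\bv)}{\bp}=-\int_\Omega\bv\otimes\bv:\nabla\bp\,dx,\qquad \ip{B(\bv)}{\bv}=0 .
\]
H\"older's inequality, with $V^{1/2}\subset L^4$ for $d=2$ and $V^{1/2}\subset L^3$, $V\subset L^6$ for $d=3$, gives
\begin{equation}\label{eq:bilinear}
\norm{B(\bv,\bw)}_{s_d-1}\le C\norm{\bv}_{\sigma_d}\norm{\bw}_{\sigma_d},\qquad \norm{B(\bv)}_{-1}\le C\norm{\bv}^{1/2}\norm{\bv}_1^{3/2}.
\end{equation}

\begin{definition}\label{def:weak}
Let $(\bu_0,\bff)\in\cD^0$ and $\xi\in L^\infty(0,T)$. A field $\bu\in L^\infty(0,T;H)\cap L^2(0,T;V)$ is a \emph{weak solution with coefficient $\xi$} if
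\[
\int_0^T\Big(-\ip{\bu}{\bp}\eta'+\big(\nu\ip{\nabla\bu}{\nabla\bp}+\xi\ip{B(\bu)}{\bp}-\ip{\bff}{\bp}\big)\eta\Big)dt=\ip{\bu_0}{\bp}\eta(0)
\]
for all $\bp\in C^\infty_{c,\sigma}(\Omega)$ and $\eta\in C_c^\infty([0,T))$. For $\xi=1$ this is a weak solution of \eqref{eq:NS}. For $\xi=0$ it is the \emph{Stokes flow} with these data.
\end{definition}

Such a field is weakly continuous in $H$ and attains $\bu_0$. For data in $\cD^s$, $s\geq0$, the Stokes flow is unique and depends continuously on the data in $C([0,T];V^s)\cap L^2(0,T;V^{s+1})$.

\begin{lemma}\label{lem:gronwall}
Let $0\le X_0\le\dots\le X_N$ and $0\le b_n\le1/4$ with $\sum b_n\le L$. Let $\delta,\Lambda>0$ satisfy $X_0\le\delta$ and $8\Lambda\delta e^{2L}\le1$. Suppose that
\[
X_m\le\delta+\Lambda X_{m-1}^2+\sum_{n=1}^m b_nX_n\qquad\text{whenever }\Lambda X_{m-1}\le\tfrac14 .
\]
Then $X_N\le2\delta e^{2L}$.
\end{lemma}
\begin{proof}
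Assume $X_{m-1}\le2\delta e^{2L}$. For $1\le j\le m$ we then have $\Lambda X_{j-1}\le1/4$, and therefore $X_j\le2\delta+2\sum_{n=1}^{j-1}b_nX_n$. The discrete Gronwall inequality gives $X_m\le2\delta e^{2L}$, and we conclude by induction.
\end{proof}

\begin{definition}
A divergence-free field $\bv\in L^2_{\rm loc}(D)$ on an open set $D$ is a \emph{steady Euler flow} if $\int\bv\otimes\bv:\nabla\bp\,dx=0$ for all $\bp\in C^\infty_{c,\sigma}(D)$. A field on $\R^3$ is \emph{swirl-free} if it is equivariant under all orthogonal maps that fix $\be_3$. In cylindrical coordinates this means $\bv=v_r(r,x_3)\be_r+v_3(r,x_3)\be_3$.
\end{definition}

The next lemma is a version of the Liouville theorem of Jiu and Xin \cite{JiuXin}. We prove it in the class that we need. The identity \eqref{eq:positive} also appears in \cite{ChoiJeong}.

\begin{lemma}\label{lem:liouville}
A swirl-free steady Euler flow $\bv\in H^2(\R^3)$ vanishes identically.
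\end{lemma}
\begin{proof}
We have $\curl\bv=r\zeta\be_\theta$, where $r\zeta=\partial_3v_r-\partial_rv_3$. Since $|\zeta|\le|\nabla\curl\bv|$ and $|v_r|/r\le|\nabla\bv|$, both $\zeta$ and $v_r/r$ belong to $L^2(\R^3)$. In $\{r>0\}$,
\begin{equation}\label{eq:zeta}
0=\curl\big((\bv\cdot\nabla)\bv\big)=r(\bv\cdot\nabla\zeta)\be_\theta ,
\end{equation}
so $\nabla\cdot(\zeta\bv)=0$ there. We test with $x_3\phi(|x|/R)(1-\phi(r/\delta))$, where $\phi$ is a cutoff function equal to $1$ near $0$. The term containing $\phi'(r/\delta)$ is at most $CR\int_{r\le C\delta}|\zeta||v_r|r^{-1}dx$ and vanishes as $\delta\to0$. Because $\zeta\bv\in L^1$, we can then let $R\to\infty$ and obtain $\int\zeta v_3\,dx=0$.

Now consider any swirl-free, divergence-free field with all derivatives in $L^2$. Integrating by parts in the half-plane, with $\partial_3v_3=-\partial_rv_r-v_r/r$ and $v_r|_{r=0}=0$, we find
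\begin{equation}\label{eq:positive}
\int\zeta v_3\,dx=2\pi\iint v_3(\partial_3v_r-\partial_rv_3)\,dr\,dx_3=\int\frac{v_r^2}{r^2}\,dx+\pi\int v_3(0,x_3)^2dx_3 .
\end{equation}
We apply this to radial mollifications of $\bv$, which converge in $H^2$, and get $\int v_r^2r^{-2}dx\le\int\zeta v_3\,dx=0$. Hence $v_r=0$ and $\partial_3v_3=0$. As $\bv\in L^2$, it follows that $\bv=0$.
\end{proof}

\section{Construction and Analysis of the Numerical Schemes}\label{sec:scheme}

Let $\tau=T/N$ and $t_n=n\tau$, and let $k\in\{1,2\}$ be the order. For a sequence $(v^n)$ we put
\[
Dv^{n+1}=\frac{a_n}{\tau}(v^{n+1}-\hat v^n),\qquad
(a_n,\hat v^n,\bar v^n)=\begin{cases}(1,\ v^n,\ v^n),&k=1\text{ or }n=0,\\[2pt]
\big(\frac32,\ \frac43v^n-\frac13v^{n-1},\ 2v^n-v^{n-1}\big),&\text{otherwise.}\end{cases}
\]
Thus $D$ is the backward Euler quotient, or the BDF2 quotient started with one Euler step. We denote by $v_\tau$ and $\bar v_\tau$ the functions equal to $v^{n+1}$ and $\bar v^n$ on $(t_n,t_{n+1}]$.

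Let $(\bu_0,\bff)\in\cD^0$, and let $\bff^{n+1}$ be the mean of $\bff$ over $(t_n,t_{n+1})$. In general $B(\bu_0)\notin V^{-1}$, so the initial velocity must be regularized. As in \cite{WeberYue}, we use the resolvent and set
\begin{equation}\label{eq:init}
\bu^0=(I+\nu\tau A)^{-1}\bu_0,\qquad q^0=1 .
\end{equation}
With $\rho_n=\rho(t_n)$ and $\xi^n=q^n/\rho_n$, the scheme is to find $(\bu^{n+1},q^{n+1})\in V\times\R$ such that
\begin{subequations}\label{eq:scheme}
\begin{align}
D\bu^{n+1}+\nu A\bu^{n+1}+\xi^{n+1}B(\bar\bu^n)&=\bff^{n+1},\label{eq:schemeu}\\
Dq^{n+1}+\gamma q^{n+1}&=\gamma_0+\rho_{n+1}^{-1}\ip{B(\bar\bu^n)}{\bu^{n+1}} .\label{eq:schemeq}
\end{align}
\end{subequations}
For $k=2$ and $\gamma=\gamma_0>0$ this is the scheme of \cite{HanWang}. For $\gamma=1/T$ and $\gamma_0=0$ these are the two schemes of \cite{LiShenLiu}, with velocity and pressure kept coupled.

\subsection{Well-posedness of the schemes}
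We introduce the viscous length of one step and the corresponding norm,
\[
\ell=\sqrt{\nu\tau},\qquad |\bv|_\ell^2=\norm{\bv}^2+\ell^2\norm{\nabla\bv}^2 .
\]

\begin{lemma}\label{lem:solve}
The scheme \eqref{eq:init}--\eqref{eq:scheme} has a unique solution, which depends continuously on the data. Let
\[
\by^n=(a_n+\ell^2A)^{-1}(a_n\hat\bu^n+\tau\bff^{n+1}),\qquad \bz^n=-\tau(a_n+\ell^2A)^{-1}B(\bar\bu^n),\qquad \beta_n^2=a_n\norm{\bz^n}^2+\ell^2\norm{\nabla\bz^n}^2 .
\]
Then $\bu^{n+1}=\by^n+\xi^{n+1}\bz^n$, and
\begin{equation}\label{eq:xi}
\xi^{n+1}=\frac{\rho_{n+1}(a_n\hat q^n+\tau\gamma_0)+J_n}{\rho_{n+1}^2(a_n+\tau\gamma)+\beta_n^2},\qquad |J_n|\le2\beta_n|\by^n-\bar\bu^n|_\ell .
\end{equation}
\end{lemma}
\begin{proof}
Equation \eqref{eq:schemeu} is equivalent to $\bu^{n+1}=\by^n+\xi^{n+1}\bz^n$. By the definition of $\bz^n$,
\[
\tau\ip{B(\bar\bu^n)}{\bp}=-a_n\ip{\bz^n}{\bp}-\ell^2\ip{\nabla\bz^n}{\nabla\bp},\qquad\bp\in V .
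\]
Since $\ip{B(\bar\bu^n)}{\bar\bu^n}=0$, we get $\tau\ip{B(\bar\bu^n)}{\bu^{n+1}}=J_n-\xi^{n+1}\beta_n^2$ with $J_n=\tau\ip{B(\bar\bu^n)}{\by^n-\bar\bu^n}$. Multiplying \eqref{eq:schemeq} by $\tau\rho_{n+1}$ gives \eqref{eq:xi}. The remaining claims follow from these formulas.
\end{proof}

\subsection{Energy stability}
For a sequence in a Hilbert space let $G^n(v)=\frac12(|v^n|^2+|\bar v^n|^2)$. We recall the identities
\begin{equation}\label{eq:G}
\begin{aligned}
2\tau(Dv^{n+1},v^{n+1})&=G^{n+1}(v)-G^n(v)+\tfrac1k|v^{n+1}-\bar v^n|^2,\qquad n\ge1,\\
2\tau(Dv^1,v^1)&=|v^1|^2+|v^1-v^0|^2-|v^0|^2,
\end{aligned}
\end{equation}
and note that $G^1(v)\le\frac32(|v^1|^2+|v^1-v^0|^2)$. The following estimate is the known unconditional stability \cite{LiShenLiu,HanWang}.

\begin{lemma}\label{lem:energy}
Let $E^n=G^n(\bu)+G^n(q)$ and $R(t)=\gamma t+\nu^{-1}\int_0^t\norm{\bff}_{-1}^2$. Then
\begin{equation}\label{eq:energy}
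E^{n+1}+\nu\tau\norm{\nabla\bu^{n+1}}^2\le E^n+R(t_{n+1})-R(t_n),\qquad n\ge1,
\end{equation}
and $\max_n(\norm{\bu^n}+|q^n|+|\xi^n|)+\tau\sum_{n=0}^N\norm{\nabla\bu^n}^2\le C$.
\end{lemma}
\begin{proof}
Test \eqref{eq:schemeu} with $2\tau\bu^{n+1}$, multiply \eqref{eq:schemeq} by $2\tau q^{n+1}$, and add. The nonlinear terms cancel, and $2\gamma_0q-2\gamma q^2\le\gamma$ for all $q\in\R$. Young's inequality and \eqref{eq:G} give \eqref{eq:energy}. For $n=0$ they bound $E^1+\tau\norm{\nabla\bu^1}^2$. Finally, $|\bu^0|_\ell\le\norm{\bu_0}$.
\end{proof}

We also need the linear theory. If $D\bv^{n+1}+\nu A\bv^{n+1}=\bh^{n+1}$ for $0\le n<m$, then testing with $2\tau A^s\bv^{n+1}$ and using \eqref{eq:G} in $V^s$ gives
\begin{equation}\label{eq:linear}
\max_{n\le m}\norm{\bv^n}_s^2+\sum_{n<m}\norm{\bv^{n+1}-\bar\bv^n}_s^2+\tau\sum_{n=1}^m\norm{\bv^n}_{s+1}^2\le C\Big(\norm{\bv^0}_s^2+\tau\sum_{n=1}^m\norm{\bh^n}_{s-1}^2\Big).
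\end{equation}
The \emph{discrete Stokes flow} with data $(\bu_0,\bff)$ is defined by $\bU^0=\bu^0$ and $D\bU^{n+1}+\nu A\bU^{n+1}=\bff^{n+1}$.

\begin{lemma}\label{lem:stokes}
Let $0\le s\le1/2$ and $(\bu_0,\bff)\in\cD^s$. Then
\begin{gather}
\max_n\norm{\bU^n}_s^2+\sum_{n<N}\norm{\bU^{n+1}-\bar\bU^n}_s^2+\tau\sum_{n=0}^N\norm{\bU^n}_{s+1}^2\le C,\label{eq:U1}\\
\norm{\bU^n}_r\le C\ell^{s-r}\quad(s\le r\le s+1),\qquad |\bU^{n+1}-\bU^n|_\ell\le C\ell^s .\label{eq:U2}
\end{gather}
Moreover, $\bU_\tau$ and $\bar\bU_\tau$ converge to the Stokes flow in $L^\infty(0,T;V^s)\cap L^2(0,T;V^{s+1})$.
\end{lemma}
\begin{proof}
Since $\norm{\bu^0}_s+\ell\norm{\bu^0}_{s+1}\le C\norm{\bu_0}_s$, estimate \eqref{eq:U1} follows from \eqref{eq:linear}. It gives the first bound in \eqref{eq:U2} for $r=s$ and $r=s+1$, and hence for all $r$ in between. By the equation, $\tau\norm{D\bU^{n+1}}_{s-1}\le C\ell$. For a BDF2 step,
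\begin{equation}\label{eq:incr}
v^{n+1}-v^n=\tfrac23\tau Dv^{n+1}+\tfrac13(v^n-v^{n-1}),
\end{equation}
so for both orders $\norm{\bU^{n+1}-\bU^n}_{s-1}\le C\ell$. Interpolating with the bound in $V^s$ gives $\norm{\bU^{n+1}-\bU^n}\le C\ell^s$. Together with $\ell\norm{\bU^n}_1\le C\ell^s$, this proves \eqref{eq:U2}.

The linear maps from the data to $\bU_\tau$ and $\bar\bU_\tau$ are bounded uniformly in $\tau$. It therefore suffices to prove convergence for a dense set of data. We take finite combinations of eigenfunctions of $A$ with coefficients smooth in time. For these, the claim is the convergence of the Euler and BDF2 methods for linear ordinary differential equations.
\end{proof}

\section{Convergence analysis}\label{sec:conv}

We first describe the possible limits for arbitrary finite-energy data.

\begin{theorem}\label{thm:compact}
Let $(\bu_0,\bff)\in\cD^0$. Every sequence $\tau\to0$ has a subsequence along which $\bu_\tau,\bar\bu_\tau\to\bu$ in $L^2(0,T;H)$ and $\xi_\tau\overset{*}{\rightharpoonup}\xi$ in $L^\infty(0,T)$. The limit $\bu$ is a weak solution with coefficient $\xi$.
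\end{theorem}
\begin{proof}
By Lemma~\ref{lem:energy} and \eqref{eq:bilinear}, $(D\bu)_\tau$ is bounded in $L^{4/3}(0,T;V^{-1})$. By \eqref{eq:incr}, so is $\bd_\tau$, where $\bd^{n+1}=(\bu^{n+1}-\bu^n)/\tau$. The continuous piecewise linear interpolant $\tilde\bu_\tau$ has derivative $\bd_\tau$ and is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. By the Aubin--Lions lemma \cite{Simon}, a subsequence converges in $L^2(0,T;H)$ to some $\bu$. The differences $\bu_\tau-\tilde\bu_\tau$ and $\bar\bu_\tau-\tilde\bu_\tau$ are $O(\tau)$ in $L^{4/3}(0,T;V^{-1})$ and bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. Hence they tend to zero in $L^2(0,T;H)$. After a further extraction, $\xi_\tau$ converges weakly-$*$.

We test \eqref{eq:schemeu} with $\eta\bp$. The difference $D\bu^{n+1}-\bd^{n+1}$ is either $0$ or $\frac12(\bd^{n+1}-\bd^n)$, so summation by parts shows that its contribution vanishes in the limit. Furthermore, $\ip{B(\bar\bu_\tau)}{\bp}\to\ip{B(\bu)}{\bp}$ strongly in $L^1(0,T)$, which allows us to pass to the limit in the product with $\xi_\tau$. The other terms are linear.
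\end{proof}

Next we identify the auxiliary variable for data of critical regularity. For $(\bu_0,\bff)\in\cD^{s_d}$, problem \eqref{eq:NS} has a unique solution in the class
\begin{equation}\label{eq:class}
\bu\in C([0,T];V^{s_d})\cap L^2(0,T;V^{s_d+1}).
\end{equation}
This holds for every $T$ if $d=2$, and for $T$ below a maximal existence time if $d=3$ \cite{FujitaKato,Temam}.

\begin{theorem}\label{thm:critical}
Let $(\bu_0,\bff)\in\cD^{s_d}$, and let $\bu$ be a solution of \eqref{eq:NS} in the class \eqref{eq:class}. Then, as $\tau\to0$,
\[
\bu_\tau\to\bu\quad\text{in }L^\infty(0,T;V^{s_d})\cap L^2(0,T;V^{s_d+1}),\qquad \max_n|\xi^n-1|\to0 .
\]
In particular, for $d=2$ the schemes converge for all finite-energy data and all $T$.
\end{theorem}
\begin{proof}
We write $s=s_d$ and $\sigma=\sigma_d$, so that $\norm{\bv}_\sigma^2\le\norm{\bv}_s\norm{\bv}_{s+1}$.

\textbf{Step 1: A comparison sequence.} We have $\bu\in L^4(0,T;V^\sigma)$, and so $B(\bu)\in L^2(0,T;V^{s-1})$ by \eqref{eq:bilinear}. In this proof, $\bU^n$ denotes the discrete Stokes flow with data $(\bu_0,\bff-B(\bu))$. By Lemma~\ref{lem:stokes}, $\bU_\tau$ and $\bar\bU_\tau$ converge to $\bu$ in $L^\infty(0,T;V^s)\cap L^2(0,T;V^{s+1})$, and hence in $L^4(0,T;V^\sigma)$. Put
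\[
\bm r^{n+1}=B(\bar\bU^n)-\frac1\tau\int_{t_n}^{t_{n+1}}B(\bu)\,dt,\qquad b_{n+1}=\tau\norm{\bar\bU^n}_\sigma^4 .
\]
Then
\begin{equation}\label{eq:small}
\tau\sum_{n<N}\Big(\norm{\bm r^{n+1}}_{s-1}^2+\norm{\bU^{n+1}-\bar\bU^n}_{s+1}^2\Big)\to0,\qquad \sum_nb_n\le C,\qquad\max_nb_n\to0 .
\end{equation}
The last statement holds because $\norm{\bar\bU_\tau}_\sigma^4$ converges in $L^1(0,T)$.

\textbf{Step 2: The velocity error.} The difference $\bw^n=\bu^n-\bU^n$ satisfies $\bw^0=0$ and
\[
D\bw^{n+1}+\nu A\bw^{n+1}=-\xi^{n+1}\big(B(\bar\bu^n)-B(\bar\bU^n)\big)-(\xi^{n+1}-1)B(\bar\bU^n)-\bm r^{n+1}.
\]
Let $X_m=\max_{n\le m}\norm{\bw^n}_s^2+\tau\sum_{n\le m}\norm{\bw^n}_{s+1}^2$. Interpolation and the Cauchy--Schwarz inequality give
\[
\tau\sum_{n<m}\norm{\bar\bw^n}_\sigma^4\le CX_{m-1}^2,\qquad
\tau\sum_{n<m}\norm{\bar\bU^n}_\sigma^2\norm{\bar\bw^n}_\sigma^2\le C\Big(\sum_{n=1}^mb_nX_n\Big)^{1/2}X_m^{1/2}.
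\]
We combine these with \eqref{eq:linear}, \eqref{eq:bilinear}, \eqref{eq:small} and $|\xi^n|\le C$. After Young's inequality we obtain, uniformly in $m$,
\begin{equation}\label{eq:Xcrit}
X_m\le o(1)+CX_{m-1}^2+C\sum_{n=1}^mb_n\big(X_n+|\xi^n-1|^2\big).
\end{equation}

\textbf{Step 3: The auxiliary variable.} Let $\tilde q^n$ solve $D\tilde q^{n+1}+\gamma\tilde q^{n+1}=\gamma_0$ with $\tilde q^0=1$. Then $\max_n|\tilde q^n-\rho_n|\to0$. Applying \eqref{eq:G} to $q^n-\tilde q^n$, and using $\ip{B(\bar\bu^n)}{\bar\bu^n}=0$ and $1-s\le s+1$, we get
\[
|q^m-\tilde q^m|\le C\tau\sum_{n<m}|\ip{B(\bar\bu^n)}{\bu^{n+1}-\bar\bu^n}|\le C\Big(\tau\sum_{n<m}\norm{\bar\bu^n}_\sigma^4\Big)^{1/2}\Big(\tau\sum_{n<m}\norm{\bu^{n+1}-\bar\bu^n}_{s+1}^2\Big)^{1/2}.
\]
The first sum is at most $C(1+X_{m-1}^2)$. By \eqref{eq:small}, the second is at most $o(1)+CX_m$. Therefore
\begin{equation}\label{eq:xicrit}
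|\xi^m-1|^2\le o(1)+CX_m\qquad\text{if }X_{m-1}\le1 .
\end{equation}

\textbf{Step 4: Conclusion.} If $X_{m-1}\le1$, we may use \eqref{eq:xicrit} for all indices up to $m$ in \eqref{eq:Xcrit}. This gives $X_m\le o(1)+CX_{m-1}^2+C\sum_{n=1}^mb_nX_n$. For small $\tau$, Lemma~\ref{lem:gronwall} applies with a fixed $\Lambda\ge1$ and shows that $X_N\to0$. The theorem follows from Step 1 and \eqref{eq:xicrit}.
\end{proof}

\section{Failure of convergence below the critical regularity}\label{sec:fail}

From now on $d=3$, and we assume without loss of generality that $0\in\Omega$.

\begin{definition}
The scheme \emph{breaks down} for $(\bu_0,\bff)\in\cD^0$ if both of the following hold.
\begin{enumerate}[(i)]
\item There is no sequence $\tau\to0$ along which $\bu_\tau$ converges, even weakly in $L^2(0,T;H)$, to a weak solution of \eqref{eq:NS} with these data.
\item If $\gamma_0=0$, then $\bu_\tau$ converges in $L^\infty(0,T;H)\cap L^2(0,T;V)$ to the Stokes flow with these data, as $\tau\to0$.
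\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:fail}
Let $0\le s<1/2$. The following statements hold for every $\nu>0$, for $k=1,2$, and for all $\gamma\ge0$ and $\gamma_0\in\{0,\gamma\}$.
\begin{enumerate}[(a)]
\item For every $\bff\in L^2(0,T;V^{-1/2})$, in particular for $\bff=0$, the scheme breaks down for a dense set of initial velocities $\bu_0\in V^s$.
\item For every $\bu_0\in V^{1/2}$ that is not a steady Euler flow, the scheme breaks down for a dense set of forces $\bff\in L^2(0,T;V^{s-1})$.
\end{enumerate}
\end{theorem}

We prepare the proof with three lemmas. The first shows that an early loss of the energy stored in $q$ cannot be repaired.

\begin{lemma}\label{lem:criterion}
Let $(\bu_0,\bff)\in\cD^0$, where $\bu_0$ is not a steady Euler flow. Suppose that along a sequence $\tau\to0$ there are indices $n_\tau\ge1$ with $\tau n_\tau\to0$ and $\limsup E^{n_\tau}\le\norm{\bu_0}^2$. Then no weak limit point of this sequence $\bu_\tau$ is a weak solution of \eqref{eq:NS}.
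\end{lemma}
\begin{proof}
Let $\bu$ be a limit point. We pass to a subsequence as in Theorem~\ref{thm:compact}, with limit coefficient $\xi$. By \eqref{eq:energy},
\[
\tfrac12\norm{\bu^m}^2+\tfrac12\norm{\bar\bu^m}^2+\tfrac12\rho_m^2|\xi^m|^2\le\norm{\bu_0}^2+R(t_m)+o(1),\qquad m\ge n_\tau .
\]
We integrate over subintervals of $(0,T)$ and use the strong convergence of $\bu_\tau,\bar\bu_\tau$ and the weak convergence of $\xi_\tau$. This yields
\[
\norm{\bu(t)}^2+\tfrac12\rho(t)^2\xi(t)^2\le\norm{\bu_0}^2+R(t)\qquad\text{for a.e. }t .
\]
As $t\to0$ we have $R(t)\to0$ and $\bu(t)\rightharpoonup\bu_0$. Hence, as $t\to0$ outside a null set, $\xi(t)\to0$ and $\bu(t)\to\bu_0$ strongly in $H$.

Choose $\bp\in C^\infty_{c,\sigma}(\Omega)$ with $\int\bu_0\otimes\bu_0:\nabla\bp\,dx\ne0$. Then $(1-\xi(t))\ip{B(\bu(t))}{\bp}\ne0$ for almost all small $t$. If $\bu$ were also a weak solution with coefficient $1$, subtracting the two weak formulations would show that this function vanishes almost everywhere.
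\end{proof}

To study the first steps, we magnify the origin. For $\bv\in H$, extended by zero, let
\[
(S\bv)(y)=\ell^{3/2}\bv(\ell y),\qquad y\in\R^3 .
\]
Then $\norm{S\bv}_{H^1(\R^3)}=|\bv|_\ell$ and $\norm{S\bv}_{L^4}=\ell^{3/4}\norm{\bv}_{L^4}$. Since $V^{3/4}\subset L^4$, estimate \eqref{eq:U2} gives
\begin{equation}\label{eq:UL4}
\norm{S\bU^n}_{L^4}\le C\ell^s\qquad\text{for data in }\cD^s,\quad 0\le s\le\tfrac12 .
\end{equation}
Let $\cV$ be the space of divergence-free fields in $H^1(\R^3)$, and let $\cV_\ell=SV$, a closed subspace of $\cV$. For $a\in\{1,\frac32\}$ put $(\bv,\bp)_a=a\ip{\bv}{\bp}+\ip{\nabla\bv}{\nabla\bp}$. For $\bW\in L^4(\R^3)$ we define $Q_a(\bW)\in\cV$ by
\[
(Q_a(\bW),\bp)_a=\int\bW\otimes\bW:\nabla\bp\,dy,\qquad\bp\in\cV .
\]

\begin{lemma}\label{lem:blowup}
\begin{enumerate}[(i)]
\item Let $L_\ell\to L$ in the dual of $\cV$, and let $\bv_\ell\in\cV_\ell$ satisfy $(\bv_\ell,\bp)_a=L_\ell(\bp)$ for all $\bp\in\cV_\ell$. Then $\bv_\ell$ converges in $H^1$ to the solution $\bv\in\cV$ of $(\bv,\cdot)_a=L$.
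\item We have $\beta_n\le C\ell^{-1/2}\norm{S\bar\bu^n}_{L^4}^2$. If $n$ is fixed and $\ell^{-p}S\bar\bu^n\to\bW$ in $L^4$, then
\[
\ell^{1/2-2p}S\bz^n\to\nu^{-1}Q_{a_n}(\bW)\quad\text{in }H^1(\R^3).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The space $C^\infty_{c,\sigma}(\R^3)$ is dense in $\cV$, and each of its elements lies in $\cV_\ell$ for small $\ell$. Hence the orthogonal projections onto $\cV_\ell$ converge strongly to the identity. Since $\bv_\ell$ is the projection of the Riesz representative of $L_\ell$, this proves (i). A change of variables in the definition of $\bz^n$ gives
\[
(S\bz^n,\bp)_{a_n}=\nu^{-1}\ell^{-1/2}\int S\bar\bu^n\otimes S\bar\bu^n:\nabla\bp\,dy\quad(\bp\in\cV_\ell),\qquad\beta_n^2=(S\bz^n,S\bz^n)_{a_n}.
\]
This implies the bound on $\beta_n$ and, by (i), the convergence in (ii).
\end{proof}

We call a field $\bW$ on $\R^3$ \emph{admissible} if it is divergence-free and swirl-free, satisfies $\bW\in L^4\cap L^\infty$ and $\nabla\bW\in L^2$, and is not a steady Euler flow. Nonzero multiples of admissible fields are admissible. By Lemma~\ref{lem:liouville}, so is every nonzero, divergence-free, swirl-free field in $H^2(\R^3)$.

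\begin{lemma}\label{lem:admissible}
If $\bW$ is admissible, then $Q_a(\bW)$ is admissible.
\end{lemma}
\begin{proof}
With the Leray projector $\mathcal P$ we have $Q_a(\bW)=-(a-\Delta)^{-1}\mathcal P((\bW\cdot\nabla)\bW)$. This field lies in $H^2$ because $(\bW\cdot\nabla)\bW\in L^2$. It is swirl-free because $Q_a$ commutes with orthogonal maps, and it is nonzero because $\bW$ is not a steady Euler flow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
For an integer $K\ge3$ we set
\[
\varepsilon=\tfrac3{10}2^{-K},\qquad\alpha=1+\varepsilon,\qquad\kappa=\tfrac32\varepsilon,\qquad s_*=\tfrac12-\kappa,\qquad p_i=\tfrac12-2^i\varepsilon .
\]
We fix $K$ so large that $s_*\ge s$. Note that $\kappa<\frac1{10}$ and
\[
p_1<s_*<p_0=\tfrac32-\alpha,\qquad p_{i+1}=2p_i-\tfrac12,\qquad p_K=\tfrac15,\qquad p_{K+1}=-\tfrac1{10}.
\]

\textbf{Step 1: The data.} Let $\chi\ge0$ be a smooth function on $[0,\infty)$ that equals $1$ near $0$ and has support in $[0,r_0)$, where $\{|x|\le r_0\}\subset\Omega$. For a radial function $h$, the field $\curl(h(|x|)\be_3\times x)$ is divergence-free and swirl-free, and
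\begin{equation}\label{eq:radial}
x\cdot\curl\big(h(|x|)\be_3\times x\big)=2h(|x|)x_3 .
\end{equation}
We define
\[
\bT=\curl\big(\chi(|x|)|x|^{-\alpha}\be_3\times x\big),\qquad \bF(t,x)=t^{-1-\alpha/2}\bm\psi(x/\sqrt t),\qquad\bm\psi(y)=\curl\big(\chi(\sqrt T|y|)\be_3\times y\big).
\]
For $\lambda\ne0$ we consider the data
\begin{align*}
&\text{case (a):}\quad\bu_0=\bg+\lambda\bT,\quad\bg\in V^{1/2},\quad\bff\in L^2(0,T;V^{-1/2});\\
&\text{case (b):}\quad\bff=\bh+\lambda\bF,\quad\bh\in L^2(0,T;V^{-1/2}),\quad\bu_0\in V^{1/2}\text{ not a steady Euler flow.}
\end{align*}
These data lie in $\cD^{s_*}$. Indeed, $\bT=\sum_{i\ge0}\bT_i$, where $\bT_i\in C^\infty_{c,\sigma}(\Omega)$ is obtained by replacing $\chi(|x|)$ with $\chi(2^i|x|)-\chi(2^{i+1}|x|)$. By scaling, $\norm{\bT_i}_r\le C2^{i(r-p_0)}$ for $r=0$ and $r=1$, and hence for $r=s_*$. This is summable. Likewise, $\norm{\bF(t)}\le Ct^{-1/4-\alpha/2}$ and, since $\bF(t)$ is a curl, $\norm{\bF(t)}_{-1}\le Ct^{1/4-\alpha/2}$. Thus $\norm{\bF(t)}_{s_*-1}^2\le Ct^{-1+p_0-s_*}$, which is integrable.

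Since $\lambda$ can be arbitrarily small, these data form dense sets as required. It remains to prove that the scheme breaks down for them.

In case (a) we first check that $\bu_0$ is not a steady Euler flow. Let $\bT_\infty=\curl(|x|^{-\alpha}\be_3\times x)$, which is homogeneous of degree $-\alpha$. We compute $\curl\bT_\infty=r\zeta\be_\theta$ with $\zeta=\alpha(3-\alpha)|x|^{-\alpha-2}$. By \eqref{eq:radial}, $\bT_\infty\cdot\nabla\zeta\ne0$ for $x_3\ne0$. Comparing with \eqref{eq:zeta}, we see that $\bT_\infty$ is not a steady Euler flow. Now $\bg\in L^3$ and $\alpha>1$, so $\ell^\alpha\bu_0(\ell\,\cdot)\to\lambda\bT_\infty$ in $L^2_{\rm loc}(\R^3)$. Steady Euler flows are preserved by rescaling and by such limits, and the claim follows.

\textbf{Step 2: The first profile.} Let $\bU^n$ be the discrete Stokes flow with the data $(\bu_0,\bff)$, and set
\[
\bw^n=\bu^n-\bU^n,\qquad m_n=\ell^{s_*}+\max_{i\le n}|\bw^i|_\ell .
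\]
Then $\bw^0=0$ and $\by^n=\bU^{n+1}+a_n(a_n+\ell^2A)^{-1}\hat\bw^n$. The operator in the last term is a contraction for $|\cdot|_\ell$. By \eqref{eq:U2}, we get $|\by^n-\bar\bu^n|_\ell\le Cm_n$ and $|\bw^{n+1}-\xi^{n+1}\bz^n|_\ell\le Cm_n$. Moreover, $\bar\bu^{n+1}=\bar\bU^{n+1}+k\bw^{n+1}-(k-1)\bw^n$. Hence \eqref{eq:xi}, \eqref{eq:UL4} and the embedding $H^1(\R^3)\subset L^4$ give
\begin{gather}
\xi^{n+1}=\frac{\rho_{n+1}(a_n\hat q^n+\tau\gamma_0)+O(m_n\beta_n)}{\rho_{n+1}^2(a_n+\tau\gamma)+\beta_n^2},\label{eq:R1}\\
m_{n+1}\le Cm_n+|\xi^{n+1}|\beta_n,\qquad\norm{S\bar\bu^{n+1}-k\xi^{n+1}S\bz^n}_{L^4}\le Cm_n .\label{eq:R2}
\end{gather}
Let $j=0$ in case (a) and $j=1$ in case (b). We claim that, for an admissible field $\bW_0$,
\begin{equation}\label{eq:start}
\ell^{-p_0}S\bar\bu^j\to\bW_0\quad\text{in }L^4,\qquad m_j=O(\ell^{s_*}),\qquad q^j\to1 .
\end{equation}

\emph{Case (a).} Only the first statement needs a proof. By \eqref{eq:UL4} with $s=1/2$, the contribution of $\bg$ to $S\bu^0$ is $O(\ell^{1/2})=o(\ell^{p_0})$ in $L^4$. Next, $\ell^{-p_0}S\bT=\bT+\bT'_\ell$, where
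\[
\bT'_\ell=\curl\big((\chi(\ell|y|)-\chi(|y|))|y|^{-\alpha}\be_3\times y\big)\in\cV_\ell .
\]
We have $|\nabla^i\bT'_\ell|\le C(1+|y|)^{-\alpha-i}$ for $i=0,1$. With $\bT'=\bT_\infty-\bT$, dominated convergence gives $\bT'_\ell\to\bT'$ in $L^4$ and $\nabla\bT'_\ell\to\nabla\bT'$ in $L^2$. The field $\bv_\ell=\ell^{-p_0}S(I+\ell^2A)^{-1}\bT$ satisfies
\[
(\bv_\ell-\bT'_\ell,\bp)_1=\ip{\bT}{\bp}-\ip{\nabla\bT'_\ell}{\nabla\bp},\qquad\bp\in\cV_\ell .
\]
By Lemma~\ref{lem:blowup}(i), $\bv_\ell$ converges in $L^4$ to
\[
\bW=\bT'+(1-\Delta)^{-1}(\bT+\Delta\bT')=\Gamma*\bT_\infty ,
\]
where $\Gamma(y)=e^{-|y|}/(4\pi|y|)$ has integral one. This field is divergence-free and swirl-free. Since $\Gamma*\bT\in H^2$, $\bT'\in L^4\cap L^\infty$ and $\nabla\bT'\in L^2$, we have $\bW\in L^4\cap L^\infty$ and $\nabla\bW\in L^2$. Finally,
\[
\mu^\alpha\bW(\mu\,\cdot)=\big(\mu^3\Gamma(\mu\,\cdot)\big)*\bT_\infty\to\bT_\infty\quad\text{in }L^2_{\rm loc}\text{ as }\mu\to\infty ,
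\]
so $\bW$ is not a steady Euler flow. Thus \eqref{eq:start} holds with $\bW_0=\lambda\bW$.

\emph{Case (b).} Here $\norm{S\bu^0}_{L^4}=O(\ell^{1/2})$, so $\beta_0=O(\ell^{1/2})$ by Lemma~\ref{lem:blowup}(ii). Then \eqref{eq:R1} and \eqref{eq:R2} give $q^1\to1$ and $m_1=O(\ell^{s_*})$. We have $\bar\bu^1=k\bU^1-(k-1)\bu^0+k\xi^1\bz^0$. After applying $S$, the last two terms are $O(\ell^{1/2})$ in $L^4$. By \eqref{eq:UL4}, so is the contribution of $(\bu_0,\bh)$ to $S\bU^1$. The remaining part of $\bU^1$ is $\lambda(I+\ell^2A)^{-1}\int_0^\tau\bF\,dt$, and
\[
\ell^{-p_0}S\int_0^\tau\bF\,dt=\int_0^{1/\nu}\theta^{-1-\alpha/2}\bm\psi(y/\sqrt\theta)\,d\theta=:\bm\Phi(y).
\]
The field $\bm\Phi\in L^2$ is independent of $\tau$, divergence-free and swirl-free. It is nonzero by \eqref{eq:radial}. Lemma~\ref{lem:blowup}(i) gives \eqref{eq:start} with $\bW_0=k\lambda(1-\Delta)^{-1}\bm\Phi\in H^2$, which is admissible.

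\textbf{Step 3: Growth.} We show by induction that, for $0\le i\le K$ and $n=j+i$, there is an admissible $\bW_i$ with
\begin{equation}\label{eq:induction}
\ell^{-p_i}S\bar\bu^n\to\bW_i\quad\text{in }L^4,\qquad m_n=o(\ell^{p_{i+1}}),\qquad q^0,\dots,q^n\to1,
\end{equation}
and that $m_n=O(\ell^{p_i})$ if $i\ge1$. For $i=0$ this is \eqref{eq:start}, because $s_*>p_1$. Suppose that \eqref{eq:induction} holds for some $i\le K$. By Lemmas~\ref{lem:blowup} and~\ref{lem:admissible},
\begin{equation}\label{eq:Z}
\ell^{-p_{i+1}}S\bz^n\to\bZ_i:=\nu^{-1}Q_{a_n}(\bW_i)\quad\text{in }H^1,\qquad\bZ_i\text{ admissible.}
\end{equation}
If $i<K$, then $p_{i+1}\ge\frac15$, so $\beta_n\to0$ and $m_n\to0$. Since also $\hat q^n\to1$ and $\rho_{n+1}\to1$, formula \eqref{eq:R1} gives $\xi^{n+1}\to1$ and $q^{n+1}\to1$. Now \eqref{eq:R2} yields $\ell^{-p_{i+1}}S\bar\bu^{n+1}\to k\bZ_i=:\bW_{i+1}$ and $m_{n+1}=O(\ell^{p_{i+1}})=o(\ell^{p_{i+2}})$. This completes the induction.

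\textbf{Step 4: Collapse of the auxiliary variable.} Let $n=j+K$. By Step 3, $m_n=O(\ell^{1/5})$. By \eqref{eq:Z} with $i=K$, we have $\ell^{1/10}S\bz^n\to\bZ_K$, and so $\ell^{1/10}\beta_n\to\beta_*>0$. In particular $m_n\beta_n\to0$, and \eqref{eq:R1} gives
\[
\ell^{-1/5}\xi^{n+1}\to a_n\beta_*^{-2}.
\]
It follows from \eqref{eq:R2} that
\[
m_{n+1}=O(\ell^{1/10}),\qquad\ell^{-1/10}S\bar\bu^{n+1}\to ka_n\beta_*^{-2}\bZ_K\quad\text{in }L^4 .
\]
Because the second-order scheme remembers $q^n$, we follow one more step. The last limit is admissible, so Lemmas~\ref{lem:blowup} and~\ref{lem:admissible} show that $\ell^{3/10}\beta_{n+1}$ has a positive limit. As $\hat q^{n+1}$ is bounded, \eqref{eq:R1} and \eqref{eq:R2} give
\[
\xi^{n+2}=O\big((1+\ell^{-1/5})\ell^{3/5}\big)=O(\ell^{2/5}),\qquad m_{n+2}=O(\ell^{1/10}).
\]
With the fixed index $n_0=j+K+2$, we have shown that
\begin{equation}\label{eq:collapse}
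\max_{i\le n_0}|\bw^i|_\ell\le C\ell^{1/10},\qquad|q^{n_0-1}|+|q^{n_0}|\le C\ell^{1/5}.
\end{equation}
By \eqref{eq:U2}, $\bU^i\to\bu_0$ in $H$ for each fixed $i$. Hence $E^{n_0}\to\norm{\bu_0}^2$, and Lemma~\ref{lem:criterion} proves property (i) of breakdown.

\textbf{Step 5: Convergence to the Stokes flow.} Let $\gamma_0=0$. We test the equation $D\bw^{n+1}+\nu A\bw^{n+1}=-\xi^{n+1}B(\bar\bu^n)$ with $2\tau\bw^{n+1}$ and add \eqref{eq:schemeq} multiplied by $2\tau q^{n+1}$. For $P^n=G^n(\bw)+G^n(q)$ and $n\ge n_0$ this gives
\begin{equation}\label{eq:relative}
P^{n+1}-P^n+2\nu\tau\norm{\bw^{n+1}}_1^2\le2\tau\xi^{n+1}\ip{B(\bar\bu^n)}{\bU^{n+1}} .
\end{equation}
The term cubic in $\bw$ has cancelled. We insert $\bar\bu^n=\bar\bU^n+\bar\bw^n$ and use $\ip{B(\bar\bU^n)}{\bar\bU^n}=0$ and \eqref{eq:bilinear}:
\begin{equation}\label{eq:three}
|\ip{B(\bar\bu^n)}{\bU^{n+1}}|\le C\norm{\bar\bU^n}_1^2\norm{\bU^{n+1}-\bar\bU^n}_{1/2}+C\big(\norm{\bar\bU^n}_1\norm{\bar\bw^n}_1+\norm{\bar\bw^n}_1^2\big)\norm{\bU^{n+1}}_{1/2}.
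\end{equation}
Let $M_n=\norm{\bar\bU^n}_{s_*+1}+\norm{\bU^{n+1}}_{s_*+1}$. By \eqref{eq:U1}, $\tau\sum M_n^2\le C$ and $M_n\le C\ell^{-1}$. By interpolation, $\norm{\bar\bU^n}_1\le CM_n^{1/2+\kappa}$ and $\norm{\bU^{n+1}}_{1/2}\le CM_n^\kappa\le C\ell^{-\kappa}$. Using \eqref{eq:U1} once more, we find
\[
\tau\sum_n\norm{\bar\bU^n}_1^4\le C\ell^{-4\kappa},\qquad
\tau\sum_n\norm{\bU^{n+1}-\bar\bU^n}_{1/2}^2\le\Big(\tau\sum_n\norm{\bU^{n+1}-\bar\bU^n}_{s_*}^2\Big)^{1-\kappa}\Big(\tau\sum_nM_n^2\Big)^\kappa\le C\ell^{2-2\kappa}.
\]
Since $|\xi^n|\le C$, the first term in \eqref{eq:three} thus contributes at most $C\ell^{1-3\kappa}\le C\ell^{1/5}$ to the sum of \eqref{eq:relative}. Moreover, the numbers $b_{n+1}=\tau\norm{\bar\bU^n}_1^2\norm{\bU^{n+1}}_{1/2}^2\le C\tau M_n^{1+4\kappa}$ satisfy
\[
\sum_nb_n\le C,\qquad\max_nb_n\le C\ell^{1-4\kappa}\to0 .
\]
For $m\ge n_0$ let $X_m=\max_{n_0\le n\le m}P^n+\tau\sum_{n=n_0-1}^m\norm{\bw^n}_1^2$. Then $|\xi^m|^2\le CX_m$, and $X_{n_0}\le C\ell^{1/5}$ by \eqref{eq:collapse}. Summing \eqref{eq:relative}, we obtain for $m>n_0$
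\[
X_m\le C\ell^{1/5}+C\Big(\sum_{n=n_0+1}^mb_nX_n\Big)^{1/2}X_m^{1/2}+C\ell^{-\kappa}X_m^{1/2}X_{m-1},
\]
and by Young's inequality
\[
X_m\le C\ell^{1/5}+C\ell^{-2\kappa}X_{m-1}^2+C\sum_{n=n_0+1}^mb_nX_n .
\]
Because $2\kappa<\frac15$, Lemma~\ref{lem:gronwall} applies for small $\tau$, with $\delta=C\ell^{1/5}$ and $\Lambda=C\ell^{-2\kappa}$. Together with \eqref{eq:collapse} it gives
\[
\max_n\norm{\bu^n-\bU^n}^2+\tau\sum_n\norm{\nabla(\bu^n-\bU^n)}^2+\max_{n\ge n_0}|q^n|^2\le C\tau^{1/10}.
\]
By Lemma~\ref{lem:stokes}, $\bu_\tau$ converges to the Stokes flow. This is property (ii).
\end{proof}

If only one bad sequence of time steps is required, the failure is generic.

\begin{corollary}
Let $0\le s<1/2$ and $\bff\in L^2(0,T;V^{-1/2})$. For all $\bu_0$ in a dense $G_\delta$ subset of $V^s$, there is a sequence $\tau\to0$ along which $\bu_\tau$ converges in $L^2(0,T;H)$ to a field that is not a weak solution of \eqref{eq:NS}. If $\gamma_0=0$, this field can be taken to be the Stokes flow.
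\end{corollary}
\begin{proof}
Let $\mathcal O_m$ consist of those $\bu_0\in V^s$ that are not steady Euler flows and for which there are $N\ge m$ and $1\le n\le N/m$ with $E^n<\norm{\bu_0}^2+1/m$. If $\gamma_0=0$, we require in addition that, for this $N$, the distance in $L^2(0,T;H)$ from $\bu_\tau$ to the Stokes flow is less than $1/m$. By Lemma~\ref{lem:solve}, $\mathcal O_m$ is open. It contains the dense set constructed in case (a) above, so $\bigcap_m\mathcal O_m$ is dense by Baire's theorem. For data in this intersection we apply Theorem~\ref{thm:compact} and Lemma~\ref{lem:criterion}.
\end{proof}

\begin{remark}
The breakdown is not caused by the regularization \eqref{eq:init}. In case (b) it enters only through the properties $\norm{\bu^0}_{1/2}+\ell\norm{\bu^0}_{3/2}\le C$ and $\bu^0\to\bu_0$ in $V^{1/2}$. Theorem~\ref{thm:fail}(b) therefore also holds for $\bu_0\in C^\infty_{c,\sigma}(\Omega)$, not a steady Euler flow, with the exact starting value $\bu^0=\bu_0$.
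\end{remark}

\begin{remark}
Our results concern the semi-discrete schemes \eqref{eq:scheme}. We have not treated pressure splitting, spatial discretization, or the nonlinear and rescaling variants of \cite{LinYangDong,HuangShen}. For smooth three-dimensional data, we make no claim about the behavior of the schemes beyond a singular time.
\end{remark}

\end{document}
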